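\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb C}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Proj}{Proj}

\title[Contractions to codimension three orbits]{A short proof that divisorial contractions to codimension three orbits are weighted blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boissi\`ere and Floris proved that a $G$-equivariant divisorial contraction to a $G$-simply connected orbit of codimension three in the smooth locus is a weighted blow-up. We give a short proof, which uses neither a tower of blow-ups nor the minimal model program. It includes a proof of the three-dimensional case, due to Kawakita, from the Riemann--Roch formula and Kawamata--Viehweg vanishing.
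\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The minimal model program simplifies a projective variety by means of flips and divisorial contractions. In the Sarkisov program one also has to perform divisorial contractions backwards. This leads to the following question: given a variety $X$ and a subvariety $Z$, which divisorial contractions $Y\to X$ have centre~$Z$? For a smooth point of a surface there is only the ordinary blow-up. For a smooth point of a threefold, the answer was conjectured by Corti and established by Kawakita.

\begin{theorem}[Kawakita, {\cite[Theorem~1.2]{Kaw01}}]\label{th:kawakita}
Let $f\colon Y\to X$ be a three-dimensional divisorial contraction, with exceptional divisor $E$, whose centre is a smooth point~$p$. There are regular parameters $x_1,x_2,x_3$ at $p$ and coprime integers $n\geq m\geq1$ such that, for all $k\geq0$:
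\[
f_*\cO_Y(-kE)_p=\bigl(x_1^{\alpha_1}x_2^{\alpha_2}x_3^{\alpha_3}\mid n\alpha_1+m\alpha_2+\alpha_3\geq k\bigr).
\]
In particular, $f$ is a weighted blow-up with weights $(n,m,1)$.
\end{theorem}

When a connected algebraic group $G$ acts, the same question arises in the equivariant Sarkisov program, which is used to detect maximal connected algebraic subgroups of Cremona groups (see for instance~\cite{FZ}). The purpose of this note is to give a simpler proof of the following result.

\begin{theorem}[Boissi\`ere--Floris, {\cite[Theorem~1.2]{BF}}]\label{th:main}
Let $G$ be a connected algebraic group and $f\colon Y\to X$ a $G$-equivariant divisorial contraction in dimension $d\geq3$. Assume that its centre is a $G$-simply connected $G$-orbit of dimension $d-3$ lying in the smooth locus of~$X$. Then $f$ is a $G$-equivariant weighted blow-up, with weights $(n,m,1)$ for some coprime $n$ and~$m$.
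\end{theorem}

The proof in~\cite{BF}, the only one we know of, first characterises weighted blow-ups through an equivariant tower of blow-ups. It then cuts $X$ by general hyperplanes, proves that the preimage of the section is $\IQ$-factorial by the Grothendieck--Lefschetz theorems of Ravindra and Srinivas, and decomposes the restricted morphism by a minimal model program with scaling. Finally it quotes Theorem~\ref{th:kawakita}. The proof of that theorem in~\cite{Kaw01} combines Riemann--Roch with the tower, with upper and lower estimates for colengths along the tower, and with Cutkosky's classification of Gorenstein contractions.

Our proof has two parts. In \S\ref{s:threefold} we prove Theorem~\ref{th:kawakita} without the tower. A Jacobian computation shows that it is enough to find three parameters whose orders along $E$ add up to at least the discrepancy plus one, and the Hilbert function of the valuation supplies them. In \S\ref{s:proof} we observe that, after a smooth base change, $f$ is the product of $G$ with a single threefold contraction. Theorem~\ref{th:main} then follows by flat base change. Apart from basic facts, we use only the two general theorems stated in \S\ref{s:prelim}. Neither Theorem~\ref{th:kawakita} nor any result of~\cite{BF} is assumed.

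The use of Riemann--Roch is Kawakita's idea. Lemma~\ref{lem:hilbert} is a condensed form of his numerical analysis in \cite[\S\S2.2--2.4]{Kaw01} and \cite[\S3]{Kaw02}, which we prove in full. Choosing coordinates to fit the graded pieces of the valuation is also a method of his later work, such as~\cite{Kaw12}. Lemma~\ref{lem:jacobian} is a case of the well-known fact that a divisor with log discrepancy zero for a normal crossing pair defines a monomial valuation. Transverse slices to orbits are classical, see~\cite[\S5.1]{Slo}. Our contribution is to show that these ingredients suffice.

\section{The setup}

\subsection{Convention}
Varieties are irreducible and quasi-projective over~$\IC$. A variety is \emph{terminal} if it is normal, its canonical divisor is $\IQ$-Cartier, and all exceptional divisors of one (equivalently, every) resolution have positive discrepancy. For a Weil divisor $D$ we write $\chi(D)$ for $\chi(\cO(D))$.

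\subsection{Equivariant divisorial contractions}

\begin{definition}\label{def:divisorial}
A \emph{divisorial contraction} is a projective birational morphism $f\colon Y\to X$ of normal varieties such that $Y$ is terminal, the exceptional locus is a prime divisor $E$, and $-K_Y$ is $f$-ample. Its \emph{centre} is $Z\coloneqq f(E)$. It is \emph{$G$-equivariant} if $G$ acts on $X$ and $Y$ and $f$ commutes with these actions.
\end{definition}

In~\cite{BF} one asks in addition that the varieties be projective, that $Y$ be $\IQ$-factorial and that the relative Picard number be one. We do not need these conditions. As in \cite[\S2.3]{BF}, the centre is \emph{$G$-simply connected} if its equivariant fundamental group is trivial. We only use that every connected $G$-equivariant finite \'etale cover of $Z$ is then an isomorphism.

By Zariski's main theorem, $E=f^{-1}(Z)$ as sets. We always assume that $Z$ lies in the smooth locus of $X$. Over this locus we have:
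\[
K_Y=f^*K_X+aE,\qquad a\in\IZ_{>0}.
\]
Hence $-E$ is $\IQ$-Cartier and $f$-ample, and therefore:
\begin{equation}\label{eq:proj}
Y\cong\Proj_X\bigoplus_{k\geq0}f_*\cO_Y(-kE).
\end{equation}

\subsection{Equivariant weighted blow-ups}\label{ss:wbl}
Let $Z$ be a smooth closed subvariety of codimension three in the smooth locus of $X$. Let $(\cI_k)_{k\geq0}$ be ideal sheaves on $X$, trivial away from $Z$, with the following property. Near each point of $Z$ there are analytic coordinates in which $Z=\{x_1=x_2=x_3=0\}$ and every $\cI_k$ is generated by the monomials $x_1^{\alpha_1}x_2^{\alpha_2}x_3^{\alpha_3}$ with $\sum w_i\alpha_i\geq k$. The normalisation of $\Proj_X\bigoplus\cI_k$ is then a \emph{weighted blow-up} of $Z$ with weights $(w_1,w_2,w_3)$. It is \emph{$G$-equivariant} if all the $\cI_k$ are $G$-invariant \cite[\S4.2]{BF}.

\section{Preliminaries on terminal threefolds}\label{s:prelim}

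Terminal threefolds have isolated singularities \cite[Corollary~5.18]{KM}. We need the following case of Kawamata--Viehweg vanishing.

\begin{theorem}[{\cite[Theorem~1-2-5 \& Remark~1-2-6]{KMM}}]\label{th:KV}
Let $f\colon Y\to X$ be a projective birational morphism with $Y$ terminal. If $D$ is a $\IQ$-Cartier Weil divisor and $D-K_Y$ is $f$-nef, then $R^jf_*\cO_Y(D)=0$ for all $j>0$.
\end{theorem}

For integers $r\geq1$ and $j$, let $\overline j\in\{0,\dots,r-1\}$ be the residue of $j$ modulo $r$, and put:
\[
B_r(j)\coloneqq\frac{\overline j\,(r-\overline j)}{2r}.
\]
This function is even and $r$-periodic. Reid's Riemann--Roch formula reads as follows.

\begin{theorem}[{\cite[Theorem~10.2]{Reid}}]\label{th:RR}
Let $Y$ be a projective terminal threefold and $E$ a $\IQ$-Cartier Weil divisor. There is a finite family of triples of integers $(r_Q,b_Q,e_Q)$, with $r_Q\geq2$ and $b_Q$ prime to $r_Q$, such that for every $D=iK_Y+kE$ with $i,k\in\IZ$:
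\[
\chi(D)=\chi(\cO_Y)+\frac{D(D-K_Y)(2D-K_Y)+D\cdot c_2(Y)}{12}+\sum_Qc_Q(i+ke_Q).
\]
Here $c_Q\colon\IZ\to\IQ$ is the $r_Q$-periodic function given by:
\[
c_Q(0)=0,\qquad c_Q(j+1)-c_Q(j)=B_{r_Q}(jb_Q)-\frac{r_Q^2-1}{12r_Q}.
\]
\end{theorem}

The index $Q$ runs over the basket of $Y$, and $E\sim e_QK_Y$ near the singular point from which $Q$ arises. Such an integer $e_Q$ exists by \cite[Corollary~5.2]{Kawamata}.

\section{The threefold case}\label{s:threefold}

Let $f$ be as in Theorem~\ref{th:kawakita}. Replacing $X$ by a smooth projective compactification of its smooth locus, and extending $f$ by the identity, we may assume that $X$ is smooth and that $X$ and $Y$ are projective. Let $\fm$ be the maximal ideal of $\cO_{X,p}$ and $\nu$ the order of vanishing along~$E$. We put:
\[
I_k\coloneqq f_*\cO_Y(-kE)_p,\qquad S\coloneqq\bigoplus_{k\geq0}I_k/I_{k+1},\qquad h_k\coloneqq\dim I_k/I_{k+1}.
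\]
Thus $I_k=\{\varphi\in\cO_{X,p}\mid\nu(\varphi)\geq k\}$ and $I_1=\fm$. Since $\nu$ is a valuation, $S$ is a domain. Given regular parameters $x_1,x_2,x_3$ at $p$, we always write $w_i\coloneqq\nu(x_i)$ and $|w|\coloneqq w_1+w_2+w_3$, and we denote by $\xi_i\in S$ the class of $x_i$ in degree~$w_i$.

\subsection{Characterisation of weighted blow-ups}

\begin{lemma}\label{lem:jacobian}
Any regular parameters satisfy $|w|\leq a+1$. In particular $a\geq2$. If $|w|=a+1$, then every $I_k$ is generated by the monomials in $x_1,x_2,x_3$ of $w$-weight at least~$k$.
\end{lemma}

\begin{proof}
Take analytic coordinates $(t,s_1,s_2)$ on $Y$ at a general point of $E$, with $E=\{t=0\}$. Taking leading terms in $t$ embeds $S$ in $\IC\{s_1,s_2\}[t]$, and $\xi_i=t^{w_i}u_i(s)$. The Jacobian determinant of $(\xi_1,\xi_2,\xi_3)$ has the form $t^{|w|-1}J(s)$, and:
\[
f^*(dx_1\wedge dx_2\wedge dx_3)=\bigl(t^{|w|-1}J(s)+O(t^{|w|})\bigr)\,dt\wedge ds_1\wedge ds_2.
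\]
The left-hand side vanishes to order exactly $a$ along $E$, which gives the inequality.

If equality holds, then $J\neq0$, so $\xi_1,\xi_2,\xi_3$ are algebraically independent. Let $M_k\subseteq I_k$ be the monomial ideal in the statement. If $\varphi\notin M_k$, then $\varphi\equiv P(x)$ modulo $M_{j+1}$ for some non-zero weighted homogeneous polynomial $P$ of weight $j<k$. As $P(\xi)\neq0$, we get $\nu(\varphi)=j$, so $\varphi\notin I_k$.
\end{proof}

\subsection{The Hilbert function}

\begin{lemma}\label{lem:hilbert}
One of the following holds:
\begin{enumerate}
\item\label{case:main} there are integers $n\geq m\geq1$ such that $a\leq m+n$ and
\[
h_k=1+\lfloor k/m\rfloor+\lfloor k/n\rfloor\quad\text{for }0\leq k<a;
\]
\item\label{case:small} $a\leq4$ and $h_1\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell(k)\coloneqq\dim\cO_{X,p}/I_k$. We compute $\chi(K_Y-kE)-\chi(-kE)$ in two ways, for $0\leq k\leq a$. In this range $f_*\cO_Y(K_Y-kE)=\cO_X(K_X)$, and Theorem~\ref{th:KV} applies to both divisors. So the difference equals $\ell(k)$ plus a constant. By Theorem~\ref{th:RR} it also equals $\frac12k^2K_YE^2+\sum B_{r_Q}(ke_Qb_Q)$ plus a constant. Taking $k=0$ shows that the constants agree. Choosing $v_Q\equiv\pm e_Qb_Q\pmod{r_Q}$ with $0\leq v_Q\leq r_Q/2$, we obtain:
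\begin{equation}\label{eq:length}
\ell(k)=\tfrac12aE^3k^2+\sum_QB_{r_Q}(kv_Q),\qquad0\leq k\leq a.
\end{equation}

If $v_Q=0$, then $r_Q$ divides $e_Q$, so $Q$ contributes neither to~\eqref{eq:length} nor to $\chi(kE)$. We discard these $Q$ and let $N$ be the product of the remaining~$r_Q$. By Theorem~\ref{th:RR}, $\chi((k+N)E)-\chi(kE)$ is a polynomial in $k$ with leading term $\frac12NE^3k^2$. It takes integer values, so $NE^3\in\IZ$. Moreover $E^3=(-E|_E)^2>0$. Hence:
\begin{equation}\label{eq:bound}
a\leq N\cdot aE^3.
\end{equation}
Since $\ell(1)=1$ and $\ell(2)=1+h_1$, Equation~\eqref{eq:length} for $k=1,2$ gives:
\begin{equation}\label{eq:volume}
aE^3=2-\sum_Q\Bigl(v_Q-\frac{v_Q^2}{r_Q}\Bigr)
\end{equation}
and $h_1=3-\sum v_Q$. In particular $\sum v_Q\leq3$.

Suppose first that there are at most two pairs $(r_Q,v_Q)$, all with $v_Q=1$. Adding a pair $(1,1)$ changes none of \eqref{eq:length}--\eqref{eq:volume}, so we may take the pairs to be $(m,1)$ and $(n,1)$ with $n\geq m\geq1$. Then $aE^3=\frac1m+\frac1n$, and \eqref{eq:bound} reads $a\leq m+n$. The formula for $h_k=\ell(k+1)-\ell(k)$ follows by adding, for $r=m$ and $r=n$, the identities:
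\[
\frac{2k+1}{2r}+B_r(k+1)-B_r(k)=\frac{2k+1}{2r}+\frac{r-2\overline k-1}{2r}=\frac12+\Bigl\lfloor\frac kr\Bigr\rfloor.
\]

Otherwise $\sum v_Q\in\{2,3\}$, so $h_1\leq1$, and there are four possibilities:
\[
\begin{array}{l|l|l}
\text{pairs }(r_Q,v_Q)&aE^3&N\cdot aE^3\\ \hline
(r,2)&4/r&4\\
(r,3)&9/r-1&9-r\\
(r,1),\ (r',2)&1/r+4/r'-1&4-(r-1)(r'-4)\\
(r,1),\ (r',1),\ (2,1)&1/r+1/r'-1/2&4-(r-2)(r'-2)
\end{array}
\]
In the last row, one of the three indices has to be $2$ because $\sum1/r_Q-1=aE^3>0$. As $r_Q\geq2v_Q$, every entry of the last column is at most $4$. So $a\leq4$ by~\eqref{eq:bound}.
\end{proof}

\subsection{Choice of the parameters}

\begin{proof}[Proof of Theorem~\ref{th:kawakita}]
Assume that we are in case~\eqref{case:main} of Lemma~\ref{lem:hilbert}. As $h_1\geq1$, there is an $x_3$ with $\nu(x_3)=1$, and necessarily $x_3\notin\fm^2$. Complete it to regular parameters with $w_1\geq w_2$ and with $w_1+w_2$ as large as possible. This makes sense because $w_1+w_2\leq a$ by Lemma~\ref{lem:jacobian}. The same inequality shows that the formula for $h_k$ applies for all $k\leq w_1$. We have:
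\[
\xi_2\notin\IC[\xi_3],\qquad\xi_1\notin\IC[\xi_2,\xi_3],
\]
since otherwise we could increase $w_2$ by subtracting from $x_2$ a polynomial in $x_3$, or increase $w_1$ by subtracting from $x_1$ a polynomial in $x_2,x_3$.

Modulo $I_{w_2}$ every function is a polynomial in $x_3$, so $h_k=1$ for $k<w_2$. On the other hand $h_{w_2}\geq2$, because $\xi_2\notin\IC[\xi_3]$. Hence $w_2=m$.

The element $\xi_2/\xi_3^m$ of the fraction field of $S$ is not in $\IC$, so it is transcendental over~$\IC$. The monomials $\xi_2^j\xi_3^{w_1-jm}$, for $0\leq j\leq w_1/m$, are therefore linearly independent. Their span does not contain $\xi_1$, so $h_{w_1}\geq2+\lfloor w_1/m\rfloor$. Hence $w_1\geq n$, and:
\[
|w|\geq n+m+1\geq a+1.
\]
By Lemma~\ref{lem:jacobian} equality holds throughout, and the $I_k$ are the monomial ideals for the weights $(n,m,1)$.

In case~\eqref{case:small} we have $\dim I_2/\fm^2=3-h_1\geq2$, so there are regular parameters with $w_1,w_2\geq2$. Then $|w|\geq5\geq a+1$, and Lemma~\ref{lem:jacobian} gives the same conclusion with $n=m=2$.

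In both cases $f$ is the weighted blow-up with weights $(n,m,1)$, by~\eqref{eq:proj}. One of its toric charts is $\IC^3/\frac1n(-1,m,1)$, which is singular along a curve in $E$ if $\gcd(n,m)>1$. As $Y$ is terminal, $n$ and $m$ are coprime. (In particular, case~\eqref{case:small} does not occur.)
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{s:proof}

Let $f$ be as in Theorem~\ref{th:main} and fix $p\in Z$. In the smooth locus of $X$, choose a smooth locally closed threefold $H$ through $p$ with $T_pH\oplus T_pZ=T_pX$. Since $Z$ is the orbit of $p$, the action map $\mu\colon G\times H\to X$ is smooth at $(1,p)$. After shrinking $H$, we have $H\cap Z=\{p\}$ and $\mu$ is smooth along $\{1\}\times H$, hence everywhere by equivariance.

Put $Y_H\coloneqq Y\times_XH$ and $E_H\coloneqq E\times_XH$. Since $f$ is equivariant, the action on $Y$ gives a cartesian square:
\begin{equation}\label{diag:slice}
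\vcenter{\xymatrix{
G\times Y_H\ar[r]^-{\widetilde\mu}\ar[d]_{\mathrm{id}\times f_H}&Y\ar[d]^f\\
G\times H\ar[r]^-\mu&X}}
\end{equation}
Indeed, the map to the fibre product has inverse $((g,x),y)\mapsto(g,g^{-1}y)$. In particular $\widetilde\mu$ is smooth. As $E$ is $G$-stable, $\widetilde\mu^{-1}(E)=G\times E_H$ as schemes.

\begin{lemma}\label{lem:slice}
The morphism $f_H\colon Y_H\to H$ is a three-dimensional divisorial contraction with exceptional divisor $E_H$ and centre~$p$.
\end{lemma}

\begin{proof}
Let $G_p$ be the stabiliser of $p$. The map $G/G_p^\circ\to G/G_p=Z$ is a connected equivariant finite \'etale cover, hence an isomorphism. So $G_p$ is connected. The morphism $G\times E_H\to E$ is smooth and surjective, and its fibres are isomorphic to $G_p$, hence irreducible. It follows that $E_H$ is reduced and irreducible, of dimension two.

Being smooth over $Y$, the scheme $G\times Y_H$ is normal with terminal singularities, of pure dimension $\dim G+3$. So $Y_H$ is normal of pure dimension three. Since $Y_H\setminus E_H\cong H\setminus\{p\}$, it is irreducible, and $f_H$ is birational with exceptional locus~$E_H$.

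Restricting $\widetilde\mu^*E=G\times E_H$ to $\{1\}\times Y_H$ gives $E|_{Y_H}=E_H$. Thus $-E_H$ is $\IQ$-Cartier and $f_H$-ample. The same holds for $-K_{Y_H}$, because $H$ is smooth and so $K_{Y_H}-f_H^*K_H$ is a positive multiple of $E_H$. Finally, a resolution $W\to Y_H$ has the same discrepancies as $G\times W\to G\times Y_H$, so $Y_H$ is terminal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The ideal sheaves $\cI_k\coloneqq f_*\cO_Y(-kE)$ are $G$-invariant and trivial away from $Z$. By~\eqref{eq:proj} it suffices to show that they have the local form required in \S\ref{ss:wbl}. Since $G$ is transitive on $Z$, it suffices to do so at~$p$.

Flat base change, along $\mu$ in~\eqref{diag:slice} and along the projection $q\colon G\times H\to H$, gives equalities of ideal sheaves on $G\times H$:
\[
\mu^*\cI_k=(\mathrm{id}\times f_H)_*\cO_{G\times Y_H}\bigl(-k(G\times E_H)\bigr)=q^*(f_H)_*\cO_{Y_H}(-kE_H).
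\]
By Lemma~\ref{lem:slice}, Theorem~\ref{th:kawakita} applies to $f_H$. It provides parameters $x_1,x_2,x_3$ on $H$ at $p$ and coprime integers $n,m$. As $\mu$ is smooth, it has a holomorphic section $\sigma$ near $p$ with $\sigma(p)=(1,p)$. Put $y_i\coloneqq x_i\circ q\circ\sigma$. Pulling back the above ideals by $\sigma$, we find near $p$, for all $k$:
\[
\cI_k=\bigl(y_1^{\alpha_1}y_2^{\alpha_2}y_3^{\alpha_3}\mid n\alpha_1+m\alpha_2+\alpha_3\geq k\bigr).
\]
For $k=1$ this says that $y_1,y_2,y_3$ generate the ideal of $Z$, which is smooth of codimension three. So they are part of a coordinate system on $X$, and the proof is complete.
\end{proof}

\begin{remark}
A reader who wishes to quote Kawakita's theorem, as is done in~\cite{BF}, can skip \S\ref{s:prelim} and \S\ref{s:threefold} entirely. Indeed, every Weil divisor on $Y_H$ is the pull-back of a Cartier divisor on $H$ plus a multiple of $E_H$. So $Y_H$ is $\IQ$-factorial and $f_H$ has relative Picard number one, as required in~\cite{Kaw01}.
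\end{remark}

\end{document}
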